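\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\KK}{KK}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathcal C}}

\title{Macaulay-type theorems for centrally symmetric complexes and polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stanley proved that a centrally symmetric Cohen--Macaulay complex of dimension $d-1$ has $h_i\geq\binom di$, and that a centrally symmetric simplicial $d$-polytope has $g_i\geq\binom di-\binom d{i-1}$. Novik and Zheng showed that equality in degree $i$ forces equality in all higher degrees. We bound the growth of an arbitrary excess over Stanley's bounds. For Cohen--Macaulay complexes, we improve Macaulay's inequality to $h_{i+1}\leq h_i^{\langle i\rangle}-\binom di$. For both classes and $i\geq2$, we find the asymptotically optimal dimension-free bound on the excess in degree $j>i$ in terms of the excess in degree $i$. We also determine all linear inequalities on the $h$-vectors of centrally symmetric Cohen--Macaulay complexes with $2n>4d$ vertices.
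\end{abstract}

\section{Introduction}
The subject of this paper is how the distance from equality in Stanley's lower bound theorems can change from one degree to the next. Throughout, complexes and polytopes are simplicial.

The $h$-vectors of Cohen--Macaulay (CM) complexes are characterized by Macaulay's inequalities $h_{i+1}\leq h_i^{\langle i\rangle}$, and so are the $g$-vectors of polytopes; see \cite{Stanley96}. No such description is known for \emph{centrally symmetric} (cs) complexes, that is, complexes with an involution that fixes no non-empty face. For a $(d-1)$-dimensional cs CM complex $\Delta$ and a $d$-polytope $P=-P$, put
\[
a_i(\Delta)=\frac12\left(h_i(\Delta)-\binom di\right),\qquad
b_i(P)=\frac12\left(g_i(\partial P)-\binom di+\binom d{i-1}\right),
\]
where $1\leq i\leq d$ and $1\leq i\leq d/2$, respectively. Stanley \cite{Stanley87} proved that these are nonnegative integers. Novik and Zheng \cite[Theorem 3.6]{NZ} then settled conjectures of Stanley and of Klee, Nevo, Novik, and Zheng \cite{KNNZ}:

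\begin{theorem}[Novik--Zheng]\label{thm:NZ}
If $a_i(\Delta)=0$, then $a_j(\Delta)=0$ for $i\leq j\leq d$. If $b_i(P)=0$, then $b_j(P)=0$ for $i\leq j\leq d/2$.
\end{theorem}

The bound on $g_2$ has since been extended to pseudomanifolds by Cruickshank, Jackson, and Tanigawa \cite{CJT}, and its equality case for normal pseudomanifolds was settled by Shi and Wang \cite{SW}. In another direction, Novik \cite{Novik05} and Browder \cite{Browder} characterized the $h$-vectors of CM subcomplexes of the cross-polytope; see also \cite{BN}. Their inequalities apply to cs complexes, but they do not use the involution. We know of no earlier extension of Theorem \ref{thm:NZ} to positive $a_i$ or $b_i$, and we prove three.

\begin{theorem}\label{thm:Macaulay}
Let $\Delta$ be a $(d-1)$-dimensional cs CM complex. Then
\[
h_{i+1}(\Delta)\leq h_i(\Delta)^{\langle i\rangle}-\binom di\qquad\text{for all }1\leq i<d,
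\]
and $\left(1,\,h_2-\binom d2,\,h_3-\binom d3,\ldots,h_d-\binom dd\right)$ is an M-sequence. Similarly, a cs $d$-polytope satisfies $g_{i+1}\leq g_i^{\langle i\rangle}-\binom di+\binom d{i-1}$ for all $1\leq i\leq d/2-1$.
\end{theorem}

As $\binom di^{\langle i\rangle}-\binom di=\binom d{i+1}$, the first half of Theorem \ref{thm:NZ} is the case $h_i=\binom di$. The next result extends both halves. It is an analog of the Kruskal--Katona theorem, with degrees shifted by one. We write $\KK_i$ for the Kruskal--Katona function, so that $\KK_i\left(\binom si\right)=\binom s{i+1}$.

\begin{theorem}\label{thm:sharp}
For each $i\geq2$ there is a constant $C_i$, independent of the dimension, with the following property. Let $(e_j)$ be either the sequence $(a_j(\Delta))$ of a cs CM complex or the sequence $(b_j(P))$ of a cs polytope. Whenever $e_{i+1}$ is defined,
\[
e_{i+1}\leq \KK_{i-1}(e_i)+C_i\,e_i^{1+1/i}.
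\]
This is asymptotically best possible in both classes: for fixed $2\leq i<j$, the maximum of $e_j$ subject to $e_i\leq\binom s{i-1}$, taken over all dimensions, is $(1+o(1))\binom s{j-1}$ as $s\to\infty$.
\end{theorem}

Our last result fixes the number of vertices. For $n>d$, define $H_j$ by $\sum_j H_jt^j=(1+t)^n/(1-t)^{n-d}$. Then $(H_0,\ldots,H_d)$ is the $h$-vector of the $(d-1)$-skeleton of $\partial\C^*_n$, the boundary complex of the $n$-dimensional cross-polytope.

\begin{theorem}\label{thm:hull}
Let $n>2d$. The convex hull of the $h$-vectors of $(d-1)$-dimensional cs CM complexes with $2n$ vertices is the simplex given by $h_0=1$ and
\[
1=\frac{h_1-\binom d1}{H_1-\binom d1}\geq\frac{h_2-\binom d2}{H_2-\binom d2}\geq\cdots\geq\frac{h_d-\binom dd}{H_d-\binom dd}\geq0.
\]
\end{theorem}

This is a counterpart of Kozlov's simplex of $f$-vectors \cite{Kozlov}.

The three theorems are proved in Sections 3, 4, and 5. As in \cite{NZ}, the starting point is Stanley's interpretation of $a_i$ and $b_i$ as the dimensions of the antisymmetric parts of certain quotients of the Stanley--Reisner ring. We work with these quotients rather than with the dual spaces of stresses. The key observation is that they are generated by pairs consisting of a symmetric and an antisymmetric linear form with the same square. This alone yields Theorem \ref{thm:Macaulay}; see Theorem \ref{thm:paired}. The polytope case of Theorem \ref{thm:sharp} also needs a Kruskal--Katona-type bound on the nullities of inclusion matrices, Lemma \ref{lm:nullity}.

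\section{Preparing the ground}
We collect here the numerical and algebraic facts used in the proofs. Terminology not defined below can be found in \cite{Stanley96}.

Write a positive integer as $a=\binom{n_i}{i}+\binom{n_{i-1}}{i-1}+\cdots+\binom{n_k}{k}$ with $n_i>\cdots>n_k\geq k\geq1$, and set
\[
\KK_i(a)=\sum_{j=k}^i\binom{n_j}{j+1},\qquad a^{\langle i\rangle}=\sum_{j=k}^i\binom{n_j+1}{j+1}=a+\KK_i(a).
\]
Both functions are $0$ at $a=0$. A sequence $(1,m_1,m_2,\ldots)$ of nonnegative integers is an \emph{M-sequence} if $m_{i+1}\leq m_i^{\langle i\rangle}$ for all $i\geq1$.

A family of $i$-sets \emph{supports} an $(i+1)$-set if it contains all of its $i$-subsets. The Kruskal--Katona theorem says that a family of size $a$ supports at most $\KK_i(a)$ sets, and that the first $a$ sets in colex order support exactly the first $\KK_i(a)$. Taking disjoint unions shows that $\KK_i$ is superadditive. For a simplicial complex $K$, let $\phi_j=\phi_j(K)$ be the number of faces of \emph{size} $j$. Lov\'asz's form of the theorem (see \cite[Theorem 1]{Keevash}) gives, for $d\geq j\geq1$,
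\begin{equation}\label{eq:Lovasz}
\phi_j\leq\binom dj\quad\Longrightarrow\quad\phi_{j+1}\leq\frac{d-j}{j+1}\,\phi_j.
\end{equation}

\begin{lemma}\label{lm:numbers}
For integers $d\geq i\geq2$ and $p,q\geq0$,
\begin{enumerate}
\item $\KK_i(p)+\min\{p,\KK_{i-1}(q)\}\leq\KK_i(p+q)$;
\item $\KK_i\left(\binom di+q\right)\leq\binom d{i+1}+\KK_{i-1}(q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the first $p$ sets of size $i$, together with the first $q$ sets of size $i-1$ each enlarged by one common new element. This family supports $\KK_i(p)$ sets without the new element and $\min\{p,\KK_{i-1}(q)\}$ sets with it, which proves (1). For (2), take the first $\binom di+q$ sets of size $i$, and suppose $q_v$ of them have maximum $v$. They support at most $\KK_{i-1}(q_v)$ sets with maximum $v$. Sum over $v>d$ and use superadditivity.
\end{proof}

Let $\Delta$ be a cs complex with vertices $\pm1,\ldots,\pm n$ and involution $v\mapsto-v$. The involution acts on the Stanley--Reisner ring $\R[\Delta]$, and superscripts $+$ and $-$ denote its eigenspaces. Put $y_k=x_k+x_{-k}$ and $z_k=x_k-x_{-k}$. Since $\{k,-k\}$ is not a face, $y_k^2=z_k^2$ in $\R[\Delta]$. We treat two cases in parallel.
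\begin{itemize}
\item \emph{The CM case.} Here $\Delta$ is CM of dimension $d-1$, and $A$ is the quotient of $\R[\Delta]$ by a linear system of parameters in the span of the $z_k$; one exists by \cite{Stanley87}. Set $c_j=\binom dj$ and $e_j=a_j(\Delta)$ for $1\leq j\leq d$.
\item \emph{The polytope case.} Here $\Delta=\partial P$ for a cs $d$-polytope $P$, and $A$ is the quotient of $\R[\Delta]$ by $y_1+\cdots+y_n$ and the $d$ antisymmetric forms given by the vertex coordinates. Set $c_j=\binom dj-\binom d{j-1}$ and $e_j=b_j(P)$ for $1\leq j\leq d/2$.
\end{itemize}
In these ranges $\dim A_j$ equals $h_j$ and $g_j$, respectively, the latter by the hard Lefschetz theorem. Stanley's theorem \cite{Stanley87} (see also \cite[Theorem 2.1]{NZ}) states that in both cases
\begin{equation}\label{eq:Stanley}
\dim A_j^-=e_j\qquad\text{and}\qquad\dim A_j^+=e_j+c_j.
\end{equation}

We will use a monomial basis of $A$, in the spirit of \cite{Novik05,BN}. Let $m=n-d$, let $\zeta_1,\ldots,\zeta_m$ be a basis of $A_1^-$, and let $J$ be the ideal it generates. The \emph{weight} of a monomial in $y_1,\ldots,y_n,\zeta_1,\ldots,\zeta_m$ is its degree in the $\zeta$'s.

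\begin{lemma}\label{lm:basis}
The algebra $A$ has a basis $M$ of monomials that is closed under taking divisors and contains no $y_k^2$. The members of even weight form a basis of $A^+$, those of odd weight a basis of $A^-$, and those of weight zero a basis of $A/J$.
\end{lemma}
\begin{proof}
Write $A=\R[y,\zeta]/I$. Choose a graded monomial order in which, within each degree, monomials of smaller weight are larger. Let $M$ consist of the monomials that are not leading monomials of elements of $I$. The leading monomial of $y_k^2-z_k^2\in I$ is $y_k^2$, and a monomial of weight $q$ has eigenvalue $(-1)^q$. Finally, a monomial of weight zero leads a homogeneous $f\in I$ exactly when it leads $f|_{\zeta=0}$. This gives the last claim.
\end{proof}

\section{Proof of the Macaulay-type inequality}
We derive Theorem \ref{thm:Macaulay} from a statement about algebras. Call a standard graded $\R$-algebra $A$ with a graded involution \emph{paired} if $A_1$ is spanned by elements $y_1,\ldots,y_n\in A_1^+$ and $z_1,\ldots,z_n\in A_1^-$ with $y_k^2=z_k^2$ for all $k$. These elements may be dependent or zero, so quotients by proper invariant homogeneous ideals are again paired.

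The proof below follows the deletion--link approach to the Kruskal--Katona theorem, in which the link is estimated in two ways; compare \cite[Section 2]{Keevash}. The new point is the choice of the linear form to delete.

\begin{theorem}\label{thm:paired}
Let $A$ be a paired algebra, let $i\geq1$, and let $\epsilon\in\{+,-\}$. Then
\[
\dim A_{i+1}\leq\KK_i(\dim A_i)+2\dim A_i^\epsilon.
\]
\end{theorem}
\begin{proof}
We use induction on $i$ and, for fixed $i$, on $\dim A_1$. The case $A_1=0$ is trivial. Otherwise, pick $k$ such that $y_k$ and $z_k$ are not both zero. Choose a non-zero $w\in\{y_k,z_k\}$ so that
\[
r:=\dim(wA)_i^\epsilon=\max\{\dim(y_kA)_i^\epsilon,\ \dim(z_kA)_i^\epsilon\}.
\]
Put $\bar A=A/wA$, $p=\dim\bar A_i$, and $q=\dim(wA)_i$. As $w^2=y_k^2=z_k^2$,
\[
(w^2A)_{i+1}=y_k^2A_{i-1}^{\epsilon}+z_k^2A_{i-1}^{-\epsilon}
=y_k\cdot(y_kA)_i^\epsilon+z_k\cdot(z_kA)_i^\epsilon,
\]
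and this space has dimension at most $2r$. Multiplication by $w$ maps $\bar A_i$ onto $(wA/w^2A)_{i+1}$. Hence
\begin{equation}\label{eq:first}
\dim(wA)_{i+1}\leq p+2r.
\end{equation}
By induction on $\dim A_1$,
\begin{equation}\label{eq:deletion}
\dim\bar A_{i+1}\leq\KK_i(p)+2(\dim A_i^\epsilon-r).
\end{equation}
If $i=1$, then $q=1$ and $\KK_1(p)+p=\KK_1(p+1)$, so the sum of \eqref{eq:first} and \eqref{eq:deletion} is the desired inequality.

Let $i\geq2$. Multiplication by $w$ identifies the paired algebra $A/(0:w)$ with $wA$. It raises degrees by one, and either preserves or swaps the two eigenspaces. By induction on $i$, we get $\dim(wA)_{i+1}\leq\KK_{i-1}(q)+2r$. Together with \eqref{eq:first} and \eqref{eq:deletion}, this gives
\[
\dim A_{i+1}\leq\KK_i(p)+\min\{p,\KK_{i-1}(q)\}+2\dim A_i^\epsilon.
\]
Since $p+q=\dim A_i$, Lemma \ref{lm:numbers}(1) finishes the proof.
\end{proof}

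\begin{proof}[Proof of Theorem \ref{thm:Macaulay}]
The algebras of Section 2 are paired, and by \eqref{eq:Stanley} they satisfy $2\dim A_i^-=\dim A_i-c_i$. Theorem \ref{thm:paired} thus gives $\dim A_{i+1}\leq(\dim A_i)^{\langle i\rangle}-c_i$, which proves both inequalities. In the CM case with $2\leq i<d$, we can rewrite this as
\begin{equation}\label{eq:excess}
2a_{i+1}\leq2a_i+\KK_i(h_i)-\binom d{i+1}.
\end{equation}
By Lemma \ref{lm:numbers}(2), the right-hand side is at most $2a_i+\KK_{i-1}(2a_i)=(2a_i)^{\langle i-1\rangle}$.
\end{proof}

Equality can hold with $a_i>0$. Attach to $\partial\C^*_d$ a total of $k$ antipodal pairs of cones over boundaries of facets. The resulting complex is shellable and has $h_j=\binom dj+2k$ for $1\leq j\leq d$. It attains the bound whenever $2k<i<d$.

\section{Proof of the dimension-free bound}
We begin by studying $A/J$ in the polytope case. For a simplicial complex $K$ on $[n]=\{1,\ldots,n\}$, let
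\[
D(K)=\R[y_1,\ldots,y_n]\Big/\Big(y_1^2,\ldots,y_n^2,\ \sum_k y_k,\ \prod_{k\in F}y_k\ \text{ for }F\notin K\Big),
\]
and let $\kappa_j=\kappa_j(K)=\dim D(K)_j$. Thus $\kappa_j$ is $\phi_j$ minus the rank of the inclusion matrix between the faces of sizes $j$ and $j-1$. In particular, $\kappa_j\geq\phi_j-\phi_{j-1}$. Passing to a subcomplex replaces $D(K)$ by a quotient, so it cannot increase $\kappa_j$.

We will use a theorem of Keevash \cite[Theorem 5]{Keevash}: if $\phi_{i+1}=\binom x{i+1}$, with $x\geq i+1$ real, is sufficiently large in terms of $i$, then the inclusion matrix between the faces of sizes $i+1$ and $i$ has rank at least $\binom xi$.

In the next two lemmas, $F$, $G$, and $H$ denote faces of $K$ of sizes $i+1$, $i$, and $i-1$. An \emph{allocation} assigns to each $G$ a probability distribution $p(G,\cdot)$ on its subsets $H$. The \emph{load} of $H$ is $\lambda_H=\sum_Gp(G,H)$, so $\sum_H\lambda_H=\phi_i$. An allocation is \emph{balanced} if each $G$ gives mass only to those of its subsets that have the smallest load. This notion is due to Hajek \cite{Hajek}.

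\begin{lemma}\label{lm:loads}
Let $i\geq2$ and $\phi_i(K)>0$. Some balanced allocation satisfies
\begin{equation}\label{eq:loads}
(i+1)\phi_{i+1}\leq\sum_H\lambda_H(i\lambda_H-1).
\end{equation}
\end{lemma}
\begin{proof}
First consider an allocation of the form $p(G,H)=\omega_H/\sum_{H'\subset G}\omega_{H'}$, where all $\omega_H>0$. For each $F$, let $T_F$ be the stochastic matrix indexed by the elements of $F$ that has zero diagonal and $(u,v)$-entry $p(F\setminus u,F\setminus\{u,v\})$. It is a positive diagonal matrix times a symmetric matrix, so its eigenvalues are real. One of them is $1$, and the other $i$ sum to $-1$. Hence $\tr T_F^2\geq1+1/i$. Summing over $F$ gives
\[
\frac{i+1}{i}\,\phi_{i+1}\leq\sum_H\sum_{G\neq G'}p(G,H)p(G',H)
=\sum_H\lambda_H^2-\sum_{G,H}p(G,H)^2\leq\sum_H\lambda_H^2-\frac{\phi_i}{i},
\]
which is \eqref{eq:loads}.

Now fix $N>0$. Map a nonnegative vector $(\mu_H)$ with sum $\phi_i$ to the load vector of the allocation with $\omega_H=\exp(-N\mu_H)$. By Brouwer's theorem, this map has a fixed point. Let $N\to\infty$ along a sequence for which the corresponding allocations converge. The limit satisfies \eqref{eq:loads}. If $H,H'\subset G$ and $\lambda_H>\lambda_{H'}$ in the limit, then $\omega_H/\omega_{H'}\to0$, and so $p(G,H)=0$. Thus the limit is balanced.
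\end{proof}

\begin{lemma}\label{lm:nullity}
Let $i\geq2$, let $d$ be sufficiently large in terms of $i$, and put $c_j=\binom dj-\binom d{j-1}$ and $\tau=c_{i+1}/c_i$. Every simplicial complex $K$ with $\kappa_i\leq c_i$ satisfies $\kappa_{i+1}\leq\tau\kappa_i$.
\end{lemma}
\begin{proof}
Note that $\tau\to\infty$ as $d\to\infty$. Let $K$ be a counterexample with as few faces as possible. Deleting $G$ and the faces containing it replaces $D(K)$ by its quotient by $y_G=\prod_{k\in G}y_k$. By minimality, $y_G\neq0$. So the deletion lowers $\kappa_i$ by one, and by minimality again it lowers $\kappa_{i+1}$ by more than $\tau$. Therefore every $G$ lies in more than $\tau$ faces $F$. No $H$ is a facet, since deleting it would change neither $\kappa_i$ nor $\kappa_{i+1}$. It follows that every $H$ lies in more than $\tau$ faces $G$. As $\kappa_{i+1}>0$, we also have $\phi_{i+1}>\tau$.

Take the allocation of Lemma \ref{lm:loads}, and let $\lambda_0=(d-i+1)/i$. Then $c_i=(\lambda_0-1)\binom d{i-1}$. We claim that all loads lie in $[2,\lambda_0]$.

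Let $\mathcal L$ be the set of faces $H$ of minimum load. At least $\tau|\mathcal L|/i$ faces $G$ contain a member of $\mathcal L$, and each of them gives all of its mass to $\mathcal L$. So the minimum load is at least $\tau/i\geq2$.

Next, let $\mathcal H$ be the set of faces $H$ of maximum load $\lambda$, and let $\mathcal G$ be the set of faces $G$ that give some mass to $\mathcal H$. All $(i-1)$-subsets of members of $\mathcal G$ belong to $\mathcal H$, so $|\mathcal G|=\lambda|\mathcal H|$. If $|\mathcal H|\leq\binom d{i-1}$, then $\lambda\leq\lambda_0$ by \eqref{eq:Lovasz}. Otherwise, consider the subcomplex generated by $\mathcal G$. It shows that $(\lambda-1)|\mathcal H|=|\mathcal G|-|\mathcal H|\leq\kappa_i\leq c_i$, and again $\lambda\leq\lambda_0$. This proves the claim.

The function $\lambda(i\lambda-1)/(\lambda-1)$ increases on $[2,\infty)$, and $\sum_H(\lambda_H-1)=\phi_i-\phi_{i-1}\leq\kappa_i$. Hence \eqref{eq:loads} yields
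\[
\phi_{i+1}\leq\frac{\lambda_0(i\lambda_0-1)}{(i+1)(\lambda_0-1)}\,\kappa_i=\binom d{i+1}\frac{\kappa_i}{c_i}.
\]
In particular, $\phi_{i+1}=\binom x{i+1}$ with $x\leq d$. Since $\phi_{i+1}>\tau$ is large, Keevash's theorem gives
\[
\kappa_{i+1}\leq\Big(1-\frac{i+1}{x-i}\Big)\phi_{i+1}\leq\Big(1-\frac{i+1}{d-i}\Big)\binom d{i+1}\frac{\kappa_i}{c_i}=\tau\kappa_i,
\]
a contradiction.
\end{proof}

We can now treat complexes and polytopes together.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $M$ be the basis from Lemma \ref{lm:basis}. Denote by $u_q$ and $v_q$ the numbers of its members of weight $q$ in degrees $i$ and $i+1$, respectively. Put $\tau=c_{i+1}/c_i$. We claim that there is $d_0=d_0(i)$ such that for $d\geq d_0$ we have $\tau\geq d/(2i+2)$ and
\begin{equation}\label{eq:core}
u_0\leq c_i\quad\Longrightarrow\quad v_0\leq\tau u_0.
\end{equation}
The bound on $\tau$ holds because $\tau\sim d/(i+1)$. In the CM case, \eqref{eq:core} is \eqref{eq:Lovasz}, as the members of $M$ of weight zero form a simplicial complex. In the polytope case, $x_k=x_{-k}=y_k/2$ modulo $J$. Hence $A/J=D(K)$, where $K$ consists of the subsets of $[n]$ all of whose signings are faces of $\partial P$, and Lemma \ref{lm:nullity} applies.

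The Loomis--Whitney inequality \cite{LW} states that a finite set $X$ of words of length $i+1$ satisfies $|X|^i\leq\prod_{t=1}^{i+1}|X_t|$, where $X_t$ is the set of words obtained by erasing the $t$-th letter. Write each monomial as a sorted word, with the $y$'s first. Since $M$ is closed under taking divisors, we obtain
\begin{equation}\label{eq:LW}
\dim A_{i+1}\leq(\dim A_i)^{1+1/i}\qquad\text{and}\qquad v_q^{\,i}\leq u_q^{\,i+1-q}\,u_{q-1}^{\,q}\quad(1\leq q\leq i+1),
\end{equation}
with $0^0=1$. Applying the Kruskal--Katona theorem to the weight-one multiples of each $\zeta_k$, and then superadditivity, we also get $v_1\leq\KK_{i-1}(u_1)$.

Let $e=e_i$ and $r=u_2+u_4+\cdots$. By \eqref{eq:Stanley},
\begin{align*}
u_1+u_3+\cdots&=e,& r&=e+c_i-u_0,\\
v_1+v_3+\cdots&=e_{i+1},& v_2+v_4+\cdots&=e_{i+1}+c_{i+1}-v_0.
\end{align*}

Suppose first that $r\leq2e$. Then $u_q\leq2e$ for all $q\geq1$. By \eqref{eq:LW}, $v_q\leq(2e)^{1+1/i}$ for $q\geq3$. Hence $e_{i+1}\leq\KK_{i-1}(e)+i(2e)^{1+1/i}$, as required.

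Suppose next that $r>2e$ and $d\geq d_0$. Then $c_i-u_0=r-e>r/2$, so \eqref{eq:core} gives
\[
v_2+v_4+\cdots\geq c_{i+1}-v_0\geq\tau(c_i-u_0)>\tau r/2.
\]
On the other hand, for even $q\geq2$, \eqref{eq:LW} gives $v_q^{\,i}\leq r^{i+1-q}e^q\leq r^ie$. Thus $\tau<2i\,e^{1/i}$, and so $c_i\leq d^i\leq(4i(i+1))^ie$. Now $\dim A_i=c_i+2e=O_i(e)$, and \eqref{eq:LW} shows that $e_{i+1}\leq\dim A_{i+1}=O_i(e^{1+1/i})$.

Finally, let $d<d_0$. If $e\geq1$, then $c_i\leq d_0^{\,i}e$ and we conclude in the same way. If $e=0$, then $e_{i+1}=0$ by Theorem \ref{thm:NZ}. This proves the inequality.

The function $\KK_k$ is weakly increasing, and $\KK_k(a)\sim(k!\,a)^{1+1/k}/(k+1)!$ as $a\to\infty$. So the error term is of lower order than the main term. By iteration, $e_i\leq\binom s{i-1}$ implies $e_j\leq(1+o(1))\binom s{j-1}$, uniformly in $d$.

For the lower bound, let $d>2s$. We give an example in each class with $e_j=\binom s{j-1}$ for all $j$. Let $L\subset\partial\C^*_d$ be the join of $\partial\C^*_s$ with the simplex on $\{s+1,\ldots,d-1\}$. Attaching cones over $L$ and $-L$ to $\partial\C^*_d$ produces a shellable cs complex with $h$-polynomial $(1+t)^d+2t(1+t)^s$. For polytopes, perform symmetric stellar subdivisions of $\C^*_d$ at the two faces $\pm\{s+1,\ldots,d\}$. Both have link $\partial\C^*_s$, so the $h$-polynomial increases by $2(t+\cdots+t^{d-s-1})(1+t)^s$. Hence $b_j=\binom s{j-1}$ for $j\leq d/2$.
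\end{proof}

These examples have $e_1=1$ and $e_2=s$, so no dimension-free bound exists for $i=1$.

\section{Proof of the convex hull theorem}
We first construct the vertices of the simplex. The construction combines a shelling by first gaps, as in \cite{BN}, with the counting of sign changes used by Klee and Novik \cite{KN}.

\begin{lemma}\label{lm:vertices}
Let $n>d\geq k\geq1$. There is a shellable $(d-1)$-dimensional cs complex $\Delta_k$ with $2n$ vertices such that $h_j(\Delta_k)=H_j$ for $j\leq k$ and $h_j(\Delta_k)=\binom dj$ for $j>k$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the $(d-1)$-skeleton of $\partial\C^*_n$, and let $\Gamma=\partial\C^*_d$ be its restriction to $\pm1,\ldots,\pm d$. Call $|v|$ the \emph{index} of a vertex $v$, and order each face by index. For a facet $F\in\Sigma\setminus\Gamma$, let $\gamma(F)\leq d$ be the smallest index missing from $F$. Call $v\in F$ \emph{free} if $|v|<\gamma(F)$ and $v$ has the same sign as the next vertex of $F$. Let $R(F)$ be the set of non-free vertices; it contains the last vertex of $F$.

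A face $G\in\Sigma\setminus\Gamma$ misses more than $d-|G|$ indices in $[d]$. Complete it to a facet $\widehat G$ by adding the $d-|G|$ smallest missing indices, each with the sign of the next vertex of $G$. Then $\widehat G=F$ if and only if $R(F)\subseteq G\subseteq F$. Hence the intervals $[R(F),F]$ partition $\Sigma\setminus\Gamma$.

Let $v\in R(F)$, and suppose that $F\setminus v\notin\Gamma$. The completion $F'$ of $F\setminus v$ is obtained by adding a free vertex of index $l=\min\{|v|,\gamma(F)\}$, and $\gamma(F')\geq\gamma(F)$. Every free vertex of $F$ of index other than $l-1$ has the same successor in $F'$, and so stays free. Thus $R(F')$ lies in the union of $R(F)\setminus v$ and at most one vertex of index less than $|v|$. Consequently $|R(F')|\leq|R(F)|$, and $R(F')$ has a smaller sum of indices than $R(F)$.

Start with a shelling of $\Gamma$, and add the facets $F\notin\Gamma$ with $|R(F)|\leq k$ in increasing order of the sum of indices of $R(F)$. By the last two paragraphs, the new faces at the step that adds $F$ are exactly those in $[R(F),F]$. We obtain a shelling of a complex $\Delta_k$, which is cs because $R(-F)=-R(F)$. For $j>k$ we have $h_j(\Delta_k)=h_j(\Gamma)$. For $j\leq k$ we have $h_j(\Delta_k)=h_j(\Delta_d)=H_j$, since $\Delta_d=\Sigma$. In particular, $h_1=2n-d$, so $\Delta_k$ has $2n$ vertices.
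\end{proof}

A graded poset is \emph{normal} if the shadow of any subset of a rank occupies at least as large a fraction of the rank below. By the theorem of Harper \cite{Harper} and Hsieh and Kleitman \cite{HK}, the class of normal posets with log-concave rank numbers is closed under products. Let $B_d$ be the Boolean lattice of rank $d$.

\begin{lemma}\label{lm:normal}
Let $Q$ be a product of finite chains, and let $N_j$ be the rank numbers of $B_d\times Q$, with $N_i>\binom di$. If an order ideal $M$ of $B_d\times Q$ contains all elements of $B_d\times\{\hat0\}$ of rank $i$, then
\[
|M_{i+1}|-\binom d{i+1}\leq\frac{N_{i+1}-\binom d{i+1}}{N_i-\binom di}\left(|M_i|-\binom di\right).
\]
\end{lemma}
\begin{proof}
The poset $Q$ is normal with log-concave rank numbers, and hence so is $Q\setminus\{\hat0\}$. Therefore $B_d\times(Q\setminus\{\hat0\})$ is normal. Its intersection with $M$ is an order ideal with exactly $|M_i|-\binom di$ elements of rank $i$ and at least $|M_{i+1}|-\binom d{i+1}$ elements of rank $i+1$.
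\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hull}]
Lemma \ref{lm:vertices} realizes all vertices of the simplex, so it remains to prove the inequalities. The basis $M$ of Lemma \ref{lm:basis} is an order ideal of monomials in $\zeta_1,\ldots,\zeta_m,y_1,\ldots,y_n$ in which the $\zeta$'s have exponents at most $d$ and the $y$'s have exponents at most $1$. For $j\leq d$ there are $H_j$ such monomials of degree $j$. Thus $h_j\leq H_j$; also $h_1=H_1$ and $h_d\geq1$. It remains to show that for $2\leq i<d$,
\[
a_{i+1}\leq\rho\,a_i,\qquad\text{where}\quad\rho=\frac{H_{i+1}-\binom d{i+1}}{H_i-\binom di}.
\]
Let $x=n+i-1$.

Suppose first that $h_i\geq\binom xi$. List the variables as above, and let one monomial precede another if it has the smaller exponent in the last variable where they differ. Since the bounds on the exponents weakly decrease along the list, the Clements--Lindstr\"om theorem \cite{CL} says that the first $h_j$ monomials of each degree $j$ again form an order ideal. The monomials in the $n$ variables $\zeta_1,\ldots,\zeta_m,y_1,\ldots,y_d$ come first, and at most $\binom xi$ of them have degree $i$. So this order ideal contains all squarefree monomials of degree $i$ in $y_1,\ldots,y_d$. Lemma \ref{lm:normal} now gives $a_{i+1}\leq\rho a_i$.

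Suppose now that $h_i<\binom xi$. Apply Lemma \ref{lm:normal}, with $Q=B_{x-d}$, to the complex generated by the first $h_i$ sets of size $i$ and the sets they support. Combined with \eqref{eq:excess}, this gives
\[
a_{i+1}\leq(1+\sigma)a_i,\qquad\text{where}\quad\sigma=\frac{\binom x{i+1}-\binom d{i+1}}{\binom xi-\binom di}.
\]
We check that $1+\sigma\leq\rho$. Since $\binom xi-\binom di\geq(x-d)\binom d{i-1}$ and $i\geq2$,
\[
(i+1)(1+\sigma)=x+1+\frac{(x-d)\binom di}{\binom xi-\binom di}\leq n+i+\frac{d-i+1}{2}.
\]
The series $H(t)=\sum_jH_jt^j$ satisfies $(1-t^2)H'=(n+m-dt)H$, that is,
\[
(j+1)H_{j+1}=(n+m)H_j-(d-j+1)H_{j-1}.
\]
The $H_j$ weakly increase, so the case $j=i-1$ gives $iH_i\geq(2m+i-2)H_{i-1}\geq2iH_{i-1}$. The case $j=i$ and the hypothesis $m\geq d+1$ then give
\[
(i+1)\frac{H_{i+1}}{H_i}\geq n+m-\frac{d-i+1}{2}\geq n+i+\frac{d-i+1}{2}.
\]
Thus $H_{i+1}/H_i\geq1+\sigma$. The same estimate shows that $H_{i+1}/H_i\geq\binom d{i+1}/\binom di$, and therefore $\rho\geq H_{i+1}/H_i$.
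\end{proof}

Two questions are left open. The hypothesis $n>2d$ enters only in the comparison of $1+\sigma$ with $\rho$, and we do not know whether Theorem \ref{thm:hull} holds for all $n>d$. We also do not know whether the polytopes constructed in Section 4 are exactly extremal for large $s$, that is, whether $b_i\leq\binom s{i-1}$ then forces $b_{i+1}\leq\binom si$.

{\small
\begin{thebibliography}{99}
\bibitem{Browder} J.~Browder, Shellable complexes from multicomplexes, \emph{J. Algebraic Combin.} 32 (2010), 99--112.
\bibitem{BN} J.~Browder and I.~Novik, Face numbers of generalized balanced Cohen--Macaulay complexes, \emph{Combinatorica} 31 (2011), 669--689.
\bibitem{CL} G.~F.~Clements and B.~Lindstr\"om, A generalization of a combinatorial theorem of Macaulay, \emph{J. Combin. Theory} 7 (1969), 230--238.
\bibitem{CJT} J.~Cruickshank, B.~Jackson, and S.~Tanigawa, Rigidity of symmetric simplicial complexes and the lower bound theorem, arXiv:2304.04693.
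\bibitem{Hajek} B.~Hajek, Performance of global load balancing by local adjustment, \emph{IEEE Trans. Inform. Theory} 36 (1990), 1398--1414.
\bibitem{Harper} L.~H.~Harper, The morphology of partially ordered sets, \emph{J. Combin. Theory Ser. A} 17 (1974), 44--58.
\bibitem{HK} W.~N.~Hsieh and D.~J.~Kleitman, Normalized matching in direct products of partial orders, \emph{Stud. Appl. Math.} 52 (1973), 285--289.
\bibitem{Keevash} P.~Keevash, Shadows and intersections: stability and new proofs, \emph{Adv. Math.} 218 (2008), 1685--1703; arXiv:0806.2023.
\bibitem{KNNZ} S.~Klee, E.~Nevo, I.~Novik, and H.~Zheng, A lower bound theorem for centrally symmetric simplicial polytopes, \emph{Discrete Comput. Geom.} 61 (2019), 541--561.
\bibitem{KN} S.~Klee and I.~Novik, Centrally symmetric manifolds with few vertices, \emph{Adv. Math.} 229 (2012), 487--500.
\bibitem{Kozlov} D.~N.~Kozlov, Convex hulls of $f$- and $\beta$-vectors, \emph{Discrete Comput. Geom.} 18 (1997), 421--431.
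\bibitem{LW} L.~H.~Loomis and H.~Whitney, An inequality related to the isoperimetric inequality, \emph{Bull. Amer. Math. Soc.} 55 (1949), 961--962.
\bibitem{Novik05} I.~Novik, On face numbers of manifolds with symmetry, \emph{Adv. Math.} 192 (2005), 183--208.
\bibitem{NZ} I.~Novik and H.~Zheng, The stresses on centrally symmetric complexes and the lower bound theorems, \emph{Algebr. Comb.} 4 (2021), 541--549.
\bibitem{SW} W.~Shi and L.~Wang, Equality in the centrally symmetric lower bound theorem, arXiv:2612.35776.
\bibitem{Stanley87} R.~P.~Stanley, On the number of faces of centrally-symmetric simplicial polytopes, \emph{Graphs Combin.} 3 (1987), 55--66.
\bibitem{Stanley96} R.~P.~Stanley, \emph{Combinatorics and Commutative Algebra}, second edition, Birkh\"auser, 1996.
\end{thebibliography}
}
\end{document}
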